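\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{Unique Determination of Continuous Variable Orders and General Inclusions in Subdiffusion from One Separable Excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a space-dependent order in a time-fractional diffusion equation from the flux produced by one Dirichlet input $t^mf(x)$. Without an ordering assumption, uniqueness for such inputs has been known for perturbations that are constant on balls or on certain polytopes. We prove that any nonnegative profile $f\ne0$ determines continuous piecewise analytic orders on unknown polyhedral meshes, inclusions with unknown analytic profiles, and piecewise constant orders on unknown Lipschitz partitions. The results hold in every dimension $d\ge2$, for orders known near the boundary, with the flux observed on one small patch of each boundary component. The first two follow from a general criterion that restricts the difference of two orders only at the outer boundary of its support. The proofs use large real Laplace parameters, maximum principles and a blow-up argument.
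\end{abstract}

\section{Introduction}
This paper concerns the identification of a heterogeneous subdiffusive medium from one experiment. Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $\alpha:\Om\to(0,1)$, and let $U$ solve
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
\p_t^{\alpha(x)}U-\Delta U&=0&&\mbox{in }(0,\infty)\times\Om,\\
U&=g&&\mbox{on }(0,\infty)\times\p\Om,\\
U(0,\cdot)&=0&&\mbox{in }\Om,
\end{aligned}\right.
\end{equation}
with the Caputo derivative
\[
\p_t^{\alpha(x)}U(t,x)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-s)^{-\alpha(x)}\p_sU(s,x)\d s .
\]
Equations of this kind describe media in which the law of the trapping times changes from place to place \cite{CGS,FF}. The order $\alpha$ encodes that law, and we ask whether the following data identify it.
\begin{itemize}
\item[{\bf (IP):}] Recover $\alpha$ from the flux $\p_\nu U$ on $I\times\Gamma$, where $I\subset(0,\infty)$ and $\Gamma\subset\p\Om$, for one separable input $g(t,x)=t^mf(x)$.
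\end{itemize}
A separable input corresponds to a single fixed actuator. For each value $p$ of the Laplace parameter it yields just one solution of $-\Delta u+p^{\alpha}u=0$, so the data depend on as many variables as the unknown. An input that contains infinitely many spatial profiles, as in \cite{KLLY}, can encode a whole Dirichlet-to-Neumann map. That reduction is not available for {\bf (IP)}.

Kian, Soccorsi and Yamamoto \cite{KSY} determined a general order from infinitely many inputs. Ikehata and Kian \cite{IK} extracted information on an anomalous region by the enclosure method. Hong, Jin and Kian proved uniqueness from the flux at one point within ordered families of candidates \cite{HJK1,HJK2}. In \cite{HJK3}, the work closest to ours, they removed the ordering for the input $t^me^{x\cdot\omega_0}$, $|\omega_0|=1$, with the flux known on all of $\p\Om$. They treated piecewise constant perturbations carried by balls, or by polytopes subject to a geometric condition, and left other classes of inclusions open. In related problems, one random input almost surely identifies the members of a finite-dimensional class \cite{ASS}, or all piecewise polynomial conductivities on polyhedral subdivisions \cite{Har}.

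We show that the experiment of \cite{HJK3} identifies orders that vary continuously, and interfaces of arbitrary Lipschitz shape. The classes are infinite-dimensional, and neither the order nor the input has to be generic. Such results cannot come from the method of \cite{HJK3}, which linearizes at $p=1$ and uses the identity
\begin{equation}\label{eq:lin}
\int_\Om(\alpha^1-\alpha^2)\,e^{x\cdot(\omega+\omega_0)}\d x=0,\qquad|\omega|=1 .
\end{equation}
Indeed, let $\chi=(R^2-|x-x_0|^2)_+^3$ be supported in $\Om$. The orders $\alpha^2=\frac12$ and $\alpha^1=\frac12+\varepsilon e^{-x\cdot\omega_0}(\Delta-1)\chi$, with $\varepsilon\neq0$ small, satisfy \eqref{eq:lin}. By Theorem \ref{thm:main} and Lemma \ref{lem:sub} below, their fluxes differ.

We let $p\to+\infty$ instead. The Laplace transforms of the two solutions are positive, they decay into the domain at the local rate $p^{\alpha/2}$, and they agree outside the filled support $K$ of $\alpha^1-\alpha^2$. Lemma \ref{lem:key} shows, in effect, that the signal cannot enter $K$ at a point near which $\alpha^1-\alpha^2$ has one sign. Yet it must enter somewhere. The difficulty is that it may arrive first at an edge or a junction where the sign changes. For continuous orders we rescale at the point of first arrival. The logarithm of the solution converges to a convex function, whose rays cannot concentrate on a set of codimension two. Maximizing a weighted solution along a typical ray then produces a forbidden entry point. For orders with jumps we use the different sizes of the two decay rates.

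Several ingredients are classical. Large real $p$ is also the regime of \cite{IK}. The link between exponential decay and the eikonal equation goes back to Varadhan \cite{Var} and Agmon \cite{Agm}. For global solutions of that equation see \cite{CC}, and for the rays of a Lipschitz function see \cite{EG}. Piecewise analytic classes and local sign conditions are familiar from the Calder\'on problem with infinitely many measurements \cite{KV,HU}.

Section \ref{sec:main} states the theorems, and Section \ref{sec:pre} contains the direct problem and the local estimates. Continuous orders are treated in Section \ref{sec:cont} and Lipschitz inclusions in Section \ref{sec:lip}. We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $|A|$ for the Lebesgue measure of $A$.

\section{Main results and discussions}\label{sec:main}
All the theorems share the following two hypotheses.

\begin{ass}\label{ass:orders}
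The orders $\alpha^1,\alpha^2$ are measurable, take values in an interval $[\underline\alpha,\overline\alpha]\subset(0,1)$, and agree near $\p\Om$.
\end{ass}

\begin{ass}\label{ass:data}
The input is $g(t,x)=t^mf(x)$, where $m\ge2$ is an integer, $f\in H^{1/2}(\p\Om)$, $f\ge0$ and $f\ne0$. The set $I\subset(0,\infty)$ has a positive accumulation point. The set $\Gamma$ is open in $\p\Om$ and meets every component of $\p\Om$.
\end{ass}

The profile $f=e^{x\cdot\omega_0}$ of \cite{HJK3} is admissible, as is $f=1$. The support of $f$ need not meet $\Gamma$, and the restriction $\overline\alpha<2\underline\alpha$ of \cite{HJK3} is not imposed. Let $U^i$ be the solution of \eqref{eq:ibvp} for $\alpha^i$, given by Lemma \ref{lem:direct}. Equality of the data means that
\begin{equation}\label{eq:data}
\p_\nu U^1(t,\cdot)=\p_\nu U^2(t,\cdot)\quad\mbox{on }\Gamma,\qquad t\in I .
\end{equation}

Put $\beta=\alpha^1-\alpha^2$, extended by zero, and let $S$ be its essential support. Let $E$ be the union of the components of $\Om\setminus S$ whose closures meet $\p\Om$, and set
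\[
K=\Om\setminus E,\qquad F=\p K .
\]
Thus $K$ is the compact set obtained by filling the holes of $S$, and $F\subset S\cap\overline E$ is the outer boundary of $S$.

\subsection{Continuous orders}
By a \emph{graph of codimension two} we mean the graph, in some orthonormal coordinates, of a Lipschitz map $\R^{d-2}\to\R^2$. For $d=2$ this is a point.

\begin{ass}\label{ass:tame}
There are constants $c\in(0,1]$ and $N\ge1$, and a closed, possibly empty, set $Z$ contained in finitely many graphs of codimension two, such that for all $y\in F$ and $0<r\le1$:
\begin{itemize}
\item[\rm(a)] $|K\cap B_r(y)|\ge cr^d$;
\item[\rm(b)] if $\dist(y,Z)\ge r$, then $\beta$ does not change sign in $B_{cr^N}(y)$;
\item[\rm(c)] $\int_{B_r(y)}|\beta|\d x\ge cr^N$.
\end{itemize}
\end{ass}

Condition (a) excludes cusps of $K$. Condition (b) confines the sign changes on $F$ to a set of codimension two, and (c) limits the flatness of $\beta$ there.

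\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:orders}, \ref{ass:data} and \ref{ass:tame} hold, and let $\alpha^1,\alpha^2$ be H\"older continuous near $Z\cap F$. Then \eqref{eq:data} implies $\alpha^1=\alpha^2$ almost everywhere. If the orders are H\"older continuous near all of $F$, the same is true with {\rm(c)} weakened to
\begin{equation}\label{eq:flat}
\int_{B_r(y)}|\beta|\d x\ge c\exp(-r^{-N}).
\end{equation}
\end{theorem}

Nothing is assumed about the orders in the interior of $K$ away from $F$. The sign of $\beta$ may vary along $F$, and \eqref{eq:flat} admits the usual smooth bump functions. Assumption \ref{ass:tame} concerns a pair of orders. It holds automatically for any two members of each of the following classes.

\begin{theorem}\label{thm:analytic}
Let Assumptions \ref{ass:orders} and \ref{ass:data} hold. Let $\alpha^i=\alpha_{\rm in}+\psi^i$ with $\alpha_{\rm in}$ H\"older continuous, and suppose that {\rm(i)} holds for $i=1,2$, or that {\rm(ii)} holds for $i=1,2$:
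\begin{itemize}
\item[\rm(i)] $\psi^i$ is continuous, and $\Om$ is covered by finitely many compact convex polytopes $P^i_j$ such that $\psi^i$ agrees on $P^i_j\cap\Om$ with a function that is real-analytic near $P^i_j$.
\item[\rm(ii)] $\psi^i=\sum_j\psi^i_j\mathbf 1_{D^i_j}$, a finite sum over disjoint Lipschitz domains $D^i_j\Subset\Om$. Each $\psi^i_j$ is real-analytic near $\overline{D^i_j}$, has no zero in $D^i_j$, and vanishes on $\p D^i_j$.
\end{itemize}
Then \eqref{eq:data} implies $\alpha^1=\alpha^2$.
\end{theorem}

The polytopes, the inclusions, their number and the analytic pieces are all unknown. Class (i) contains the continuous finite element functions of every degree on every simplicial mesh. Class (ii) describes inclusions whose order merges gradually into the background.

\subsection{Lipschitz inclusions}
A \emph{Lipschitz partition} is a finite family of disjoint bounded Lipschitz domains of $\R^d$, called cells, whose closures cover $\Om$.

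\begin{ass}\label{ass:cells}
For $i=1,2$ there is a Lipschitz partition $\mathcal P^i$ such that $\alpha^i$ is uniformly continuous on $D\cap\Om$ for every $D\in\mathcal P^i$. The difference $\beta$ takes finitely many values.
\end{ass}

\begin{theorem}\label{thm:cells}
Under Assumptions \ref{ass:orders}, \ref{ass:data} and \ref{ass:cells}, equality \eqref{eq:data} implies $\alpha^1=\alpha^2$ almost everywhere.
\end{theorem}

In particular, over a background $\alpha_{\rm in}\in C(\overline\Om)$, the data determine any order $\alpha_{\rm in}+\sum_ja_j\mathbf 1_{D_j}$ with unknown constants $a_j$ and an unknown Lipschitz partition $\{D_j\}$. The cells may be nested or meet at junctions. No relation between the two partitions is required, so the theorem includes all polyhedral inclusions, with no condition on the vertices.

\begin{remark}
The theorems do not settle {\bf (IP)} for arbitrary smooth orders. They leave open differences that oscillate infinitely often on approach to $F$, as well as general discontinuous piecewise analytic orders. Also, the background in \cite{HJK3} may be merely measurable and the balls there may be tangent, so those results are not entirely contained in Theorem \ref{thm:cells}.
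\end{remark}

\section{Preliminary results}\label{sec:pre}
Let $H_\Delta=\{u\in H^1(\Om):\Delta u\in L^2(\Om)\}$, with its graph norm. The normal derivative is continuous from $H_\Delta$ to $H^{-1/2}(\p\Om)$. Denote by $u_p$ the solution of
\begin{equation}\label{eq:ell}
-\Delta u_p+p^{\alpha}u_p=0\ \mbox{ in }\Om,\qquad u_p=f\ \mbox{ on }\p\Om .
\end{equation}
We construct $U$ by Laplace inversion, as in \cite{KSY}, and include the proof because we do not assume $\overline\alpha<2\underline\alpha$.

\begin{lemma}\label{lem:direct}
Let $\alpha$ be measurable with values in $[\underline\alpha,\overline\alpha]$, and let $g$ be as in Assumption \ref{ass:data}. Then \eqref{eq:ibvp} has a unique solution $U\in C^1([0,\infty);H_\Delta)$ such that $U$ and $\p_tU$ grow at most exponentially. It is analytic in $t>0$, and its Laplace transform is $m!\,p^{-m-1}u_p$ for $p>0$.
\end{lemma}

\begin{proof}
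Let $p=|p|e^{{\rm i}\theta}\neq0$ with $|\theta|\le3\pi/4$. For $h\in H^1_0(\Om)$,
\[
\Re\Big(e^{-{\rm i}\theta/2}\int_\Om\big(|\nabla h|^2+p^\alpha|h|^2\big)\d x\Big)\ge\cos\frac{3\pi}8\int_\Om\big(|\nabla h|^2+|p|^\alpha|h|^2\big)\d x .
\]
Subtract the harmonic extension of $f$ and apply the Lax--Milgram lemma. This shows that \eqref{eq:ell} is uniquely solvable, that $u_p$ is holomorphic in $p$, and that
\[
\|u_p\|_{H^1}+\||p|^{\alpha/2}u_p\|_{L^2}\le C(1+|p|)^{\overline\alpha/2}.
\]
The equation then gives $\|u_p\|_{H_\Delta}\le C(1+|p|)^{\overline\alpha}$. Since $m\ge2$, the integral
\[
U(t)=\frac{m!}{2\pi{\rm i}}\int_{\Re p=\varepsilon}e^{pt}p^{-m-1}u_p\d p
\]
and its time derivative converge absolutely in $H_\Delta$. By Cauchy's theorem they do not depend on $\varepsilon>0$ and they vanish for $t\le0$. They are $O(e^{\varepsilon t})$ for each $\varepsilon>0$, and $U$ has the stated transform. Bending the contour onto the rays $\varepsilon+e^{\pm3\pi{\rm i}/4}[0,\infty)$ proves analyticity. For a function $U$ in the stated class with $U(0)=0$, the transform of $\p_t^\alpha U$ is $p^\alpha\widehat U$. Existence and uniqueness therefore follow from the injectivity of the Laplace transform.
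\end{proof}

All three theorems are proved by contradiction. \emph{From now on, Assumptions \ref{ass:orders} and \ref{ass:data} and equality \eqref{eq:data} hold, and $\beta\ne0$.} In particular $F\ne\emptyset$. For real $p>0$, let $u^i$ solve \eqref{eq:ell} with $\alpha=\alpha^i$, and put
\[
q^i=p^{\alpha^i},\qquad v=\max(u^1,u^2).
\]

\begin{lemma}\label{lem:red}
The functions $u^1,u^2$ are positive and $C^1$ in $\Om$, and they coincide on $E\cup F$. The maximum of $v$ over $K$ is attained at a point of $F$.
\end{lemma}

\begin{proof}
Regularity and positivity follow from interior $W^{2,s}$ estimates, the maximum principle and Harnack's inequality \cite[Chapters 8 and 9]{GT}. By analyticity, \eqref{eq:data} holds for all $t>0$. Hence $w=u^1-u^2\in H^1_0(\Om)$ has zero normal derivative on $\Gamma$.

Each point of $\p\Om$ has a neighborhood whose intersection with $\Om$ is connected and disjoint from $S$. So the closure of each component of $E$ contains a whole component of $\p\Om$, and therefore a point of $\Gamma$. Near that point, the zero extension of $w$ solves a Schr\"odinger equation with bounded potential and vanishes on an open set. Moreover $\Delta w=q^1w$ in $E$. Unique continuation \cite[Section 17.2]{Hor} gives $w=0$ in $E$, and $w=0$ on $F$ by continuity. The last assertion holds because $v$ is subharmonic.
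\end{proof}

Fix a sequence $p_n\to\infty$, and indicate by a subscript $n$ the quantities belonging to $p_n$. By Lemma \ref{lem:red}, after passing to a subsequence, there are points $x_n\in F$ with
\begin{equation}\label{eq:max}
M_n:=\max_Kv_n=u^1_n(x_n)=u^2_n(x_n),\qquad x_n\to x_*\in F .
\end{equation}
Further subsequences will be taken without relabeling.

Our barriers are built from the spherical mean
\[
\Psi(s)=\frac1{|\mathbb S^{d-1}|}\int_{\mathbb S^{d-1}}e^{s\theta_1}\d\theta ,
\]
where $|\mathbb S^{d-1}|$ is the area of the sphere. The function $\Psi(k|x|)$ is a smooth solution of $\Delta u=k^2u$, and for $s\ge0$,
\begin{equation}\label{eq:Psi}
1\le\Psi(s)\le e^s,\qquad0\le\Psi'(s)\le\Psi(s),\qquad\lim_{s\to\infty}s^{-1}\log\Psi(s)=1 .
\end{equation}
By reduction of order, the Dirichlet Green function of $-\Delta+k^2$ in $B_R(0)$ with pole at $0$ is $\zeta_{k,R}(|x|)$, where
\begin{equation}\label{eq:green}
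\zeta_{k,R}(r)=\frac{\Psi(kr)}{|\mathbb S^{d-1}|}\int_r^R\frac{\d s}{s^{d-1}\Psi(ks)^2}.
\end{equation}

\begin{lemma}\label{lem:harnack}
Let $u>0$ solve $\Delta u=qu$, with $q\ge0$ bounded, in an open set containing the closures of the balls below. There is $c_0\in(0,1)$, depending only on $d$, such that:
\begin{itemize}
\item[\rm(i)] If $R=|x-y|$ and $q\le k^2$ in $B_{R+2/k}(x)$, then $u(y)\ge c_0(1+kR)^{1-d}e^{-kR}u(x)$.
\item[\rm(ii)] If $|x-y|\le R$ and $q\le k^2$ in $B_{3R}(x)$, then $c_0e^{-2kR}\le u(y)/u(x)\le c_0^{-1}e^{2kR}$.
\item[\rm(iii)] If $q\ge\kappa^2$ in $B_R(x)$, then $\max_{\p B_R(x)}u\ge\Psi(\kappa R)u(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), rescale so that $k=1$. Harnack's inequality gives $u\ge c_1u(x)$ on $\overline{B_1(x)}$, which settles the case $R\le1$. For $R>1$ let $\zeta=\zeta_{1,R+1}$. Since $-\Delta u+u\ge0$, comparison in the annulus $1<|\cdot-x|<R+1$ yields $u(y)\ge c_1u(x)\zeta(R)/\zeta(1)$. By \eqref{eq:Psi} and \eqref{eq:green}, $\zeta(1)$ is bounded independently of $R$, and
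\[
\zeta(R)\ge\frac{\Psi(R)}{|\mathbb S^{d-1}|(R+1)^{d-1}\Psi(R+1)^2}\ge\frac{e^{-R-2}}{|\mathbb S^{d-1}|(R+1)^{d-1}} .
\]
This proves (i). For (ii), apply (i) in both directions with $\max(k,2/R)$ in place of $k$, and decrease $c_0$. Part (iii) follows by comparison with a multiple of $\Psi(\kappa|\cdot-x|)$.
\end{proof}

The next estimate is the core of all the proofs.

\begin{lemma}\label{lem:key}
Let $p\ge e$, $y\in F$ and $B=B_\rho(y)\Subset\Om$, and suppose that $\beta$ does not change sign in $B$. Let $q=\max(q^1,q^2)$, and let $0<\kappa\le k$ satisfy $q\le k^2$ in $B$ and $q\ge\kappa^2$ in $K\cap B$. Then for $0<\tau\le\min(1,\rho/3)$,
\begin{equation}\label{eq:key}
v(y)\int_{B_\tau(y)}|\beta|\d x\le\frac{Ce^{6k\tau}}{\Psi(\kappa\rho)}\max_{K\cap\p B}v .
\end{equation}
Here $C$ depends only on $d$, and the maximum over the empty set is zero.
\end{lemma}

\begin{proof}
By symmetry we may assume $\beta\ge0$ in $B$, so that $q=q^1$ there. Put $\tilde q=q^1$ in $K\cap B$ and $\tilde q=\kappa^2$ in $B\setminus K$. Then $\kappa^2\le\tilde q\le k^2$. Since $w=u^1-u^2$ vanishes outside $K$,
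\[
-\Delta w+\tilde qw=-h\quad\mbox{in }B,\qquad h:=(q^1-q^2)u^2\ge0 .
\]
Let $w_0\in H^1_0(B)$ solve $-\Delta w_0+\tilde qw_0=h$, so that $w_0\ge0$. The sum $w+w_0$ solves the homogeneous equation, and its boundary values are at most $A:=\max_{K\cap\p B}v$. We compare it with the supersolution $A\Psi(\kappa|\cdot-y|)/\Psi(\kappa\rho)$ and use $w(y)=0$. This gives
\[
w_0(y)\le A/\Psi(\kappa\rho).
\]
On the other hand, $-\Delta w_0+k^2w_0\ge h$ and $w_0\ge0$ in $B_{2\tau}(y)$, so
\[
w_0(y)\ge\int_{B_\tau(y)}\zeta_{k,2\tau}(|x-y|)\,h(x)\d x .
\]
We bound the factors on $B_\tau(y)$. By \eqref{eq:green} and $\tau\le1$, we have $\zeta_{k,2\tau}\ge C^{-1}e^{-4k\tau}$. Since $p\ge e$, we have $q^1-q^2\ge q^2\beta\log p\ge\beta$. Lemma \ref{lem:harnack}(ii) gives $u^2\ge c_0e^{-2k\tau}u^2(y)$, and $u^2(y)=v(y)$. Combining the two bounds for $w_0(y)$ proves \eqref{eq:key}.
\end{proof}

\section{Continuous orders}\label{sec:cont}

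\subsection{Proof of Theorem \ref{thm:main}}
We use two lemmas, which are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:blow}
Suppose that $\alpha^1,\alpha^2$ are H\"older continuous with exponent $\gamma$ near $x_*$. Put
\[
r_n=(\log p_n)^{-2/\gamma},\qquad k_n=p_n^{\alpha^1(x_n)/2},\qquad\phi_n(x)=\frac1{k_nr_n}\log\frac{v_n(x_n+r_nx)}{M_n}.
\]
Then $k_nr_n^J\to\infty$ for every $J$, and for every $L>0$ and $i=1,2$,
\begin{equation}\label{eq:frozen}
q^i_n=k_n^2(1+o(1))\quad\mbox{uniformly in }B_{Lr_n}(x_n).
\end{equation}
A subsequence of $\phi_n$ converges locally uniformly to a convex $1$-Lipschitz function $\phi$ on $\R^d$ with $\phi(0)=0$.
\end{lemma}

\begin{lemma}\label{lem:rays}
Let $\phi:\R^d\to\R$ be convex and $1$-Lipschitz, and let $Y$ be contained in finitely many graphs of codimension two. Then
\[
\mathcal N=\{z\in\R^d:\ \phi(y)-\phi(z)=|y-z|\mbox{ for some }y\in Y\}
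\]
has Lebesgue measure zero.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $x_*\notin Z$ and that (c) holds. By (b), there is $\rho>0$ such that $\beta$ does not change sign in $B_\rho(x_n)\Subset\Om$ for large $n$. Apply Lemma \ref{lem:key} at $y=x_n$ with $k=p_n^{1/2}$, $\kappa=p_n^{\underline\alpha/2}$ and $\tau=1/k$. By (c) and \eqref{eq:max},
\[
c\,p_n^{-N/2}\le C/\Psi(\rho p_n^{\underline\alpha/2}),
\]
which contradicts \eqref{eq:Psi} for large $n$.

In all remaining cases the orders are H\"older continuous near $x_*$. We treat these cases using only \eqref{eq:flat}, which follows from (c) after decreasing $c$. Let $r_n$, $k_n$ and $\phi$ be as in Lemma \ref{lem:blow}.

\medskip\noindent\emph{Step 1: choice of a typical point.}
Along a subsequence, the closed sets $(K-x_n)/r_n$ and $(Z-x_n)/r_n$ converge in the sense of Kuratowski to closed sets $K_\infty$ and $Z_\infty$. That is, every point of the limit set is a limit of points of the rescaled sets, and every cluster point of such points belongs to the limit set.

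Every neighborhood of the compact set $K_\infty\cap\overline{B_1(0)}$ eventually contains the part of $(K-x_n)/r_n$ lying in $\overline{B_1(0)}$. Hence (a) gives $|K_\infty|\ge c$. Rescaling preserves Lipschitz constants. So, by the Arzel\`a--Ascoli theorem, $Z_\infty$ is contained in finitely many graphs of codimension two.

By Lemma \ref{lem:rays} with $Y=Z_\infty$, we can choose $z\in K_\infty\setminus\mathcal N$. Then $z\notin Z_\infty$, and $\phi(y)-\phi(z)<|y-z|$ for all $y\in Z_\infty$. By compactness there is $\lambda\in(\frac12,1)$ such that
\begin{equation}\label{eq:lambda}
\phi(y)-\phi(z)<\lambda|y-z|\qquad\mbox{for all }y\in Z_\infty\mbox{ with }|y-z|\le2|z| .
\end{equation}

\medskip\noindent\emph{Step 2: a weighted maximum.}
Choose $z_n\in K$ with $(z_n-x_n)/r_n\to z$. Let $\Theta_n(x)=\Psi(\lambda k_n|x-z_n|)$, and let $y_n$ be a maximum point of $v_n/\Theta_n$ on $K$. Since $\Theta_n(z_n)=1$,
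\begin{equation}\label{eq:weighted}
\Theta_n(y_n)\le\frac{v_n(y_n)}{v_n(z_n)}\le\frac{M_n}{v_n(z_n)}=\exp\big(k_nr_n(-\phi(z)+o(1))\big).
\end{equation}
As $-\phi(z)\le|z|$, it follows from \eqref{eq:Psi} that $\limsup|y_n-z_n|/r_n\le|z|/\lambda$. We may thus assume that $(y_n-x_n)/r_n\to y$, with $|y-z|\le2|z|$. The first inequality in \eqref{eq:weighted} gives $\lambda|y-z|\le\phi(y)-\phi(z)$ in the limit. By \eqref{eq:lambda}, $y\notin Z_\infty$. Consequently there is $\delta\in(0,1)$ with
\begin{equation}\label{eq:away}
\dist(y_n,Z)\ge\delta r_n\qquad\mbox{for large }n .
\end{equation}

We claim that $y_n\in F$ for large $n$. Suppose that $y_n$ is an interior point of $K$, and choose $i$ with $u^i_n(y_n)=v_n(y_n)$. Then $u^i_n/\Theta_n$ has a local maximum at $y_n$. This function is $C^2$ near $y_n$, because $q^i_n$ is H\"older continuous there. Hence $\Delta u^i_n/u^i_n\le\Delta\Theta_n/\Theta_n$ at $y_n$, that is, $q^i_n(y_n)\le\lambda^2k_n^2$. This contradicts \eqref{eq:frozen} and proves the claim.

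Finally, the maximality of $y_n$ and the bound $0\le\Psi'\le\Psi$ give
\begin{equation}\label{eq:slow}
v_n(x)\le v_n(y_n)\,e^{\lambda k_n|x-y_n|},\qquad x\in K .
\end{equation}

\medskip\noindent\emph{Step 3: the contradiction.}
Let $\rho_n=c(\delta r_n)^N\le r_n$. By (b) and \eqref{eq:away}, $\beta$ does not change sign in $B_{\rho_n}(y_n)$. Fix $\mu\in(\lambda,1)$ and put $\varepsilon=(\mu-\lambda)/24$. By \eqref{eq:frozen}, for large $n$, Lemma \ref{lem:key} applies in this ball with $\kappa=\mu k_n$, $k=2k_n$ and $\tau=\varepsilon\rho_n$. Using \eqref{eq:flat} and \eqref{eq:slow} and dividing by $v_n(y_n)$, we obtain
\[
c\exp\big(-(\varepsilon\rho_n)^{-N}\big)\le\frac{Ce^{(12\varepsilon+\lambda)k_n\rho_n}}{\Psi(\mu k_n\rho_n)}=\exp\Big(-\Big(\frac{\mu-\lambda}2+o(1)\Big)k_n\rho_n\Big).
\]
Thus $k_n\rho_n^{N+1}$ is bounded. This is impossible, because $\rho_n$ is a constant multiple of $r_n^N$ and $k_nr_n^J\to\infty$ for every $J$.
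\end{proof}

\subsection{Proofs of Lemmas \ref{lem:blow} and \ref{lem:rays}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:blow}]
The first assertion follows from $k_n\ge p_n^{\underline\alpha/2}$. Since $x_n\in\overline E$ and $\beta$ is continuous near $x_*$, we have $\alpha^1(x_n)=\alpha^2(x_n)$ for large $n$. On $B_{Lr_n}(x_n)$, therefore,
\[
|\log(q^i_n/k_n^2)|\le C(Lr_n)^\gamma\log p_n=CL^\gamma/\log p_n ,
\]
which proves \eqref{eq:frozen}.

Apply Lemma \ref{lem:harnack}(i) to $u^1_n$ and $u^2_n$, and take the maximum. Since $k_nr_n\to\infty$, we obtain
\[
|\phi_n(x)-\phi_n(x')|\le|x-x'|+o(1)
\]
uniformly on bounded sets. Also $\phi_n(0)=0$. A diagonal argument gives a subsequence that converges locally uniformly to a $1$-Lipschitz function $\phi$.

Lemma \ref{lem:harnack}(iii) also passes to the maximum $v_n$. Together with \eqref{eq:frozen} and \eqref{eq:Psi}, it shows that $\max_{\p B_R(x)}\phi\ge\phi(x)+R$ for all $x$ and $R$. Fix $x$, and choose unit vectors $\omega_R$ with $\phi(x+R\omega_R)\ge\phi(x)+R$. For every $x'$,
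\[
\phi(x')\ge\phi(x)+R-|x'-x-R\omega_R| .
\]
Let $R\to\infty$ along a sequence for which $\omega_R\to\omega$. Then $\phi(x')\ge\phi(x)+\omega\cdot(x'-x)$. So $\phi$ has an affine support function at every point, and is convex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rays}]
Suppose that $\phi(y)-\phi(z)=|y-z|=s>0$, and put $\omega=(y-z)/s$. Being $1$-Lipschitz, $\phi$ increases with slope one along the segment from $z$ to $y$. Its derivative at $z$ in the direction $\omega$ is the maximum of $\xi\cdot\omega$ over the subgradients $\xi$ at $z$, all of which satisfy $|\xi|\le1$. Hence $\omega$ is a subgradient at $z$.

Let $(y',z',s',\omega')$ be another such quadruple. Monotonicity of subgradients gives $(\omega-\omega')\cdot(z-z')\ge0$. Taking the scalar product of
\[
y-y'=(z-z')+s(\omega-\omega')+(s-s')\omega'
\]
with $z-z'$, we find that $|z-z'|\le|y-y'|+|s-s'|$. So $z$ is a Lipschitz function of $(y,s)$, and $\mathcal N\setminus Y$ is a Lipschitz image of a subset of $Y\times(0,\infty)$. The latter set has $d$-dimensional Hausdorff measure zero. Since $|Y|=0$ as well, the lemma follows.
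\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}
Here \emph{subanalytic} means definable in the o-minimal structure $\R_{\rm an}$. This class is closed under first-order definitions and under taking connected components. We use three known facts.
\begin{itemize}
\item A compact cube has a finite subanalytic triangulation compatible with any finite family of subanalytic subsets \cite{DM}.
\item A positive nondecreasing subanalytic function on $(0,1]$ is bounded below by $cr^N$ for some $c,N>0$ \cite{DM}.
\item A bounded subanalytic set of dimension at most $d-2$ is contained in finitely many graphs of codimension two. This follows from the decomposition into L-regular cells \cite{Kur}.
\end{itemize}

\begin{lemma}\label{lem:sub}
Let $\beta$ be continuous and subanalytic, and let $S$ be a finite union of closures of bounded Lipschitz domains. Then Assumption \ref{ass:tame} holds.
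\end{lemma}

\begin{proof}
Condition (a) follows from $F\subset S\subset K$ and the interior cone property of Lipschitz domains.

The set $K$ is the union of $S$ and some components of $\R^d\setminus S$, so it is subanalytic. Triangulate a large cube compatibly with $K$, $\{\beta>0\}$ and $\{\beta<0\}$. Let $Z$ be the union of the simplices of dimension at most $d-2$. A point $y\in F\setminus Z$ lies in an open $(d-1)$-simplex. This simplex and the two adjacent open $d$-simplices form a neighborhood of $y$. One of the two $d$-simplices is disjoint from $K$, so $\beta=0$ on it, and the sign of $\beta$ is constant on the other. Thus $\beta$ does not change sign near $y$.

For $r\in(0,1]$, let $\rho(r)$ be the supremum of the $\rho\le1$ such that $\beta$ does not change sign in $B_\rho(y)$ for any $y\in F$ with $\dist(y,Z)\ge r$. It is positive by compactness, and it is nondecreasing and subanalytic. This proves (b).

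Similarly, let $\ell(r)$ be the supremum of the $\ell\le1$ such that every ball $B_r(y)$, $y\in F$, contains a ball of radius $\ell$ on which $|\beta|\ge\ell$. It is positive, because $F$ is a compact subset of $S$ and $\beta$ is continuous. It is also nondecreasing and subanalytic. Since $\int_{B_r(y)}|\beta|\d x\ge|B_1(0)|\,\ell(r)^{d+1}$, condition (c) follows after adjusting $c$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
In both cases $\psi^1$ and $\psi^2$ are locally Lipschitz. By Theorem \ref{thm:main}, it suffices to verify the hypotheses of Lemma \ref{lem:sub}.

In case (i), consider a polytope $P=P^1_j\cap P^2_l$ whose interior meets $\Om$. On $P\cap\Om$, the function $\beta$ agrees with an analytic function. If $P\not\subset\Om$, this function vanishes on an open subset of $P$ near $\p\Om$, and hence identically. So $S$ is the union of those $P\subset\Om$ on which $\beta\not\equiv0$, and $\beta$ is subanalytic.

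In case (ii), each $D^i_j$ is a connected component of the set where $\psi^i_j\ne0$. Therefore $\beta$ is subanalytic. Suppose that $\beta$ vanishes on an open subset of $D^1_j$. Then $\psi^1_j=\psi^2_l$ on a component $W$ of $D^1_j\cap D^2_l$, for some $l$. At each point of $\p W$ one of these two functions vanishes, and so both do. Thus $\p W$ meets neither $D^1_j$ nor $D^2_l$. It follows that $W=D^1_j=D^2_l$, and $\beta=0$ on all of $D^1_j$. The same holds with the indices exchanged. Hence $S$ is a union of some of the sets $\overline{D^i_j}$.
\end{proof}

\section{Lipschitz inclusions}\label{sec:lip}
In this section Assumption \ref{ass:cells} holds. We call $y\in F$ \emph{regular} if a Lipschitz graph through $y$ divides some neighborhood of $y$ into two open sets $V^-$ and $V^+$ with the following properties:
\begin{itemize}
\item $V^-\subset E$;
\item $V^+\subset D^1\cap D^2$ for some cells $D^1\in\mathcal P^1$ and $D^2\in\mathcal P^2$;
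\item $\beta$ is a nonzero constant on $V^+$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:cells}}
The two lemmas below are proved in Section \ref{sec:lemmas2}.

\begin{lemma}\label{lem:regular}
Regular points are dense in $F$.
\end{lemma}

\begin{lemma}\label{lem:chain}
Let $D$ be a Lipschitz domain, $x_*\in\overline D$ and $B_R(x_*)\Subset\Om$. There are $R'\in(0,R)$ and $C\ge2$ with the following property. Let $k\ge C$, and let $u>0$ solve $\Delta u=qu$ in $\Om$, where $0\le q\le k^2$ in $\Om$ and $q\le\kappa^2$ in $D\cap B_R(x_*)$. Then
\[
u(y)\ge k^{-C}e^{-C\kappa}u(y'),\qquad y,y'\in\overline D\cap B_{R'}(x_*).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
By Lemma \ref{lem:regular}, choose regular points $y_n$ with $|y_n-x_n|\le p_n^{-1/2}$. Lemma \ref{lem:harnack}(ii) with $k=p_n^{1/2}$ gives
\begin{equation}\label{eq:near}
u^2_n(y_n)\ge c_0e^{-2}M_n,
\end{equation}
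and the same bound for $u^1_n$. There are finitely many cells and finitely many values of $\beta$. So we may assume that the cells $D^1,D^2$ and the value $b$ of $\beta$ on $V^+$ are the same for all $y_n$. By symmetry we may also assume $b>0$.

Now $x_*\in\overline{D^1}\cap\overline{D^2}$. The limit of $\alpha^1$ at $x_*$ within $D^1$ exceeds the limit of $\alpha^2$ within $D^2$ by $b$. Hence there are $0<b_2<b_1<1$ and a ball $B_R(x_*)\Subset\Om$ with
\[
\alpha^1\ge b_1\ \mbox{ in }D^1\cap B_R(x_*),\qquad\alpha^2\le b_2\ \mbox{ in }D^2\cap B_R(x_*).
\]
Take $R'$ from Lemma \ref{lem:chain} for $D=D^2$. Fix one of the points, $y=y_{n_0}\in B_{R'}(x_*)$. For large $n$, that lemma and \eqref{eq:near} give
\begin{equation}\label{eq:lower}
v_n(y)\ge p_n^{-C}\exp\big(-Cp_n^{b_2/2}\big)M_n .
\end{equation}

Choose $\rho>0$ so that $B_\rho(y)$ lies in $B_R(x_*)$ and in the neighborhood provided by the regularity of $y$. In this ball $\beta\ge0$, and $q^1_n\ge p_n^{b_1}$ almost everywhere on $K\cap B_\rho(y)$. Moreover, $\int_{B_\tau(y)}\beta\d x\ge C^{-1}\tau^d$ for small $\tau$. Lemma \ref{lem:key} with $\kappa=p_n^{b_1/2}$, $k=p_n^{1/2}$ and $\tau=1/k$ yields
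\[
v_n(y)\le Cp_n^{d/2}M_n/\Psi\big(\rho p_n^{b_1/2}\big).
\]
Since $b_1>b_2$, this contradicts \eqref{eq:lower} and \eqref{eq:Psi} for large $n$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:regular} and \ref{lem:chain}}\label{sec:lemmas2}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let $\Sigma^i$ be the set of points of $\Om$ on the boundary of a cell of $\mathcal P^i$. Let $T^i\subset\Sigma^i$ be the set of points in the closures of at least three cells. Both sets are closed in $\Om$. A Lipschitz domain has density $\frac12$ at $\mathcal H^{d-1}$-almost every boundary point, so $\mathcal H^{d-1}(T^i)=0$. Near a point of $\Sigma^i\setminus T^i$, the set $\Sigma^i$ is a Lipschitz graph separating two cells. Outside $\Sigma^1\cup\Sigma^2$, the function $\beta$ is continuous with finitely many values, hence locally constant. It follows that $F\subset\Sigma^1\cup\Sigma^2$.

We first make an observation. Suppose that $y\in F$, and that a Lipschitz graph $G$ through $y$ divides a neighborhood $V$ of $y$ into two connected open sets, with $F\cap V\subset G$. Each side is contained in $E$ or disjoint from $E$. At least one is contained in $E$, because $y\in\overline E$. Not both are, because $y\in S$. Thus $F\cap V=G\cap V$. If in addition $(\Sigma^1\cup\Sigma^2)\cap V\subset G$, then the other side lies in one cell of each partition. There $\beta$ is constant, and the constant is nonzero since $y\in S$. In that case $y$ is regular.

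Now let $B\subset\Om$ be a ball centered on $F$. It contains a ball in $E$ and a ball in $K$, which we may take of equal radii. Every segment joining the two balls meets $F$. Projecting along the line through their centers shows that $\mathcal H^{d-1}(F\cap B)>0$. So there is a ball $B'\subset B$, centered at a point $y\in F$, that misses $T^1\cup T^2$.

If some point of $F\cap B'$ belongs to only one of $\Sigma^1,\Sigma^2$, the observation shows that this point is regular. Otherwise $F\cap B'\subset\Sigma^1\cap\Sigma^2$. Applying the observation with $G=\Sigma^1$ and with $G=\Sigma^2$, we see that $\Sigma^1=F=\Sigma^2$ near $y$. Then $y$ is regular.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
If $x_*\in D$, one application of Lemma \ref{lem:harnack}(ii) suffices. Otherwise choose coordinates in which $D$ is, near $x_*$, the region above a Lipschitz graph. There are $\eta,\ell\in(0,1)$ such that, with $R'=\eta\ell/2$,
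\[
B_{3\eta s}(y+s{\rm e}_d)\subset D\cap B_R(x_*)\qquad\mbox{for }y\in\overline D\cap B_{R'}(x_*),\ 0<s\le\ell .
\]
Put $s_j=(1+\eta)^{-j}\ell$, and let $J\le C\log k$ be the first index with $s_J\le1/k$. By Lemma \ref{lem:harnack}(ii), the values of $u$ at $y+s_j{\rm e}_d$ and $y+s_{j+1}{\rm e}_d$ differ by a factor of at most $c_0^{-1}e^{2\kappa\eta s_j}$. The same lemma, with the bound $q\le k^2$ and radius $1/k$, compares $u(y+s_J{\rm e}_d)$ with $u(y)$ up to a constant. Since $\sum_js_j\le C$, the values $u(y)$ and $u(y+\ell{\rm e}_d)$ differ by a factor of at most $k^Ce^{C\kappa}$.

The same holds for $y'$. Finally, the points $y+\ell{\rm e}_d$ and $y'+\ell{\rm e}_d$ are within distance $\eta\ell$ of each other, so one more application of Lemma \ref{lem:harnack}(ii) completes the proof.
\end{proof}

\end{document}
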